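# Option Pricing with Correlated Stochastic Volatility: The Exact Tails of the Stock Price Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the Hull–White model the variance of a stock is a geometric Brownian motion with drift $\mu$ and volatility $\xi$, and has correlation $\rho$ with the stock price. Baaquie's path integral for this model is reduced to one ordinary integral for the generating function of the log-price $x$. Both tails of the density are then obtained, including all prefactors, for every maturity, every $\mu$ and every $|\rho|<1$. For $\rho<0$ the decay $e^{-x/(1-\rho^2)}$ is multiplied by a factor whose logarithm is of order $+x^{1/2}$, $-(\log x)^2$ or $-x^{1/3}$, according as $\mu$ is above, at or below $\xi^2/4$. For $\rho>0$ the right tail is proportional to $e^{-x}/x^2$. The left tail is asymptotically independent of $\rho$. Option prices at extreme strikes follow, and for $\rho<0$ so does the large-strike implied variance, up to a vanishing error.

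## I Introduction

Hull and White [1] gave a series solution for European options when the variance is a geometric Brownian motion uncorrelated with the stock. Baaquie [2] recast the model as a path integral and allowed a correlation $\rho\neq0$. He wrote the density of the log-price as the average of a Gaussian over three functionals of the volatility, and expanded this average formally in their moments. Any truncation of that expansion is a polynomial times a Gaussian. It therefore cannot describe the tails, which fix the prices of options far out of the money.

Exact representations have since been found. The joint law of the three functionals is known [3, Section 8]. Jakubowski and Wiśniewolski [4] computed moments of the stock price by a change of measure. Lewis [5] gave a spectral solution for a class of models that includes the present one when $\mu\ge\xi^2/4$.

Much less is known about the tails. Gulisashvili and Stein [6] found them exactly for $\rho=0$. Correlated analogues exist for the Heston and Stein–Stein models [7, 8]. For the correlated Hull–White model, Sin, Jourdain, and Lions and Musiela [9] determined the martingale property and which moments are finite; see [10] for a recent extension. This gives the exponential rate of decay of the density, but not the density itself.

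The closest earlier work is that of Forde and Zhang [11], who treat the large-strike problem for $\rho<0$ at the single value $\mu=\xi^2/4$, the lognormal SABR model. At that value one of the three functionals drops out.

This paper obtains asymptotic equivalents for both tails over the whole parameter range of [2]. The right tail for $\rho<0$, $\mu\ne\xi^2/4$, the right tail for $\rho>0$, and the left tail for $\rho\neq0$ and general $\mu$ are, to our knowledge, new. The lognormal SABR value turns out to be a borderline, with a different kind of tail on either side. The case $\mu=0$, in which the variance is a martingale, lies below it. We include the borderline for completeness, but claim no priority for it and have not compared its constants with [11].

Section II reviews the model. Section III reduces the path integral to a single integral. Section IV gives the tails, Section V applies them to option prices, and Section VI concludes. The detailed proofs are in the appendices.

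## II The Model

Under the pricing measure the stock price $S$ and its variance $V$ obey

$$dS=rS\,d\tau'+\sqrt V\,S\,dW_1,\qquad dV=\mu V\,d\tau'+\xi V\,dW_2, \tag{1}$$

where $W_1$ and $W_2$ have correlation $\rho\in(-1,1)$, $\xi>0$, $\mu$ is real and $V(0)=\sigma^2>0$. For a maturity $\tau>0$ define

$$t=\frac{\xi^2\tau}{4},\qquad y=\frac{2\sigma}{\xi},\qquad b=\frac{2\mu}{\xi^2}-\frac12,\qquad m=b-\frac12 . \tag{2}$$

Note that $b$ has the sign of $\mu-\xi^2/4$. In the time $a=\xi^2\tau'/4$, the process $Y=2\sqrt V/\xi$ equals $ye^{B_a+ma}$ with $B$ a Brownian motion, so $dY=bY\,da+Y\,dB$. The three functionals of [2] are, up to scale, $Y_t$ and

$$U=\int_0^tY\,da,\qquad A=\int_0^tY^2da. \tag{3}$$

Let $X=\log(S(\tau)/F)$ with $F=S(0)e^{r\tau}$, and let $f$ be the density of $X$. Given the path of $Y$, the variable $X$ is Gaussian with mean $\rho(Y_t-y-bU)-A/2$ and variance $(1-\rho^2)A$. This is the result of the integration over the stock price in [2]. Writing $\langle\cdot\rangle$ for expectation, we have for $0<p<1$

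$$M(p)\equiv\langle e^{pX}\rangle=\Big\langle e^{\,p\rho(Y_t-y-bU)-\lambda^2A/2}\Big\rangle,\qquad \lambda=\sqrt{p-(1-\rho^2)p^2}. \tag{4}$$

Since $\langle e^X\rangle\le1$, the function $M$ is analytic for $0<\operatorname{Re}p<1$.

## III Reduction of the Path Integral to a Single Integral

We first remove $A$, using the change of measure of [4]. The process $\hat Y_a=Y_a/(1+\lambda\int_0^aY)$ satisfies

$$d\hat Y=(b\hat Y-\lambda\hat Y^2)\,da+\hat Y\,dB,\qquad \lambda\int_0^t\hat Y\,da=\log(1+\lambda U).$$

Neither $Y$ nor $\hat Y$ reaches $0$ or $\infty$. Apply Girsanov's theorem up to the exit time from $(1/n,n)$ and let $n\to\infty$. This shows that the law of $\hat Y$ has density $e^{-\lambda(Y_t-y-bU)-\lambda^2A/2}$ with respect to that of $Y$.

Define

$$\gamma=\lambda+p\rho,\qquad \delta=\lambda-p\rho,\qquad k=-\frac{b\rho p}{\lambda}. \tag{5}$$

Then (4) equals $\langle e^{\gamma(\hat Y_t-y-b\int\hat Y)}\rangle$, that is,

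$$M(p)=e^{-\gamma y}\Big\langle(1+\lambda U)^{k-b}\exp\frac{\gamma Y_t}{1+\lambda U}\Big\rangle . \tag{6}$$

By Yor's formula (Appendix 1), the joint law of $v=2/U$ and $z=Y_t$ is

$$\Big(\frac zy\Big)^me^{-(y+z)v}\,\Theta\big(2v\sqrt{yz}\big)\,\frac{dv\,dz}{vz},\qquad \Theta(R)=\tfrac12e^{-m^2t/2}\,\theta(R,t/4), \tag{7}$$

where $\theta$ is the Hartman–Watson function (A1). Introduce

$$T(\omega)=\int_0^\infty e^{-\omega\zeta}\zeta^{m-1}\Theta(2\sqrt\zeta)\,d\zeta, \tag{8}$$

which depends on the parameters only through $m$ and $t$. Insert (7) in (6) and substitute $\zeta=v^2yz$. This gives

$$M(p)=y^{-2m}e^{-\gamma y}\int_0^\infty v^{-b-k}(v+2\lambda)^{k-b}e^{-yv}\;T\!\left(\frac{v+\delta}{yv(v+2\lambda)}\right)dv . \tag{9}$$

Put $p_*=1/(1-\rho^2)$. Let $p_c=p_*$ for $\rho\le0$ and $p_c=1$ for $\rho>0$. We show in Appendix 2 that (9) continues $M$ to the plane cut along $(-\infty,0]$ and $[p_c,\infty)$, and that $M$ decays exponentially along vertical lines. Hence, for all values of the parameters,

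$$f(x)=\frac1{2\pi i}\int_{1/2-i\infty}^{1/2+i\infty}e^{-px}M(p)\,dp . \tag{10}$$

Eqns. (9) and (10) replace the formal series of [2] by absolutely convergent integrals.

## IV The Tails of the Density

The tails are governed by the branch points $0$ and $p_c$ of $M$. In what follows all parameters are fixed, $x\to+\infty$, and $\sim$ means that the ratio of the two sides tends to one.

**The left tail.** Let $s_x$ be the larger root of $e^{2ts}=8xs/y^2$, so that $s_x\sim(\log x)/2t$. For every $\mu$ and every $\rho$, Appendix 5 gives

$$f(-x)\sim\frac{1}{2^{m+1}\sqrt{\pi t}\;x}\exp\Big[\frac{s_x}2-\frac t2(s_x-m)^2\Big]. \tag{11}$$

The correlation has dropped out, even from the prefactor. For $\rho=0$ the conditional Gaussian law gives $f(x)=e^{-x}f(-x)$, so (11) also covers the right tail. This is the case solved in [6].

**The right tail for $\rho>0$.** Here $\delta$ changes sign at $p=1$, and the discontinuity of $M$ across the cut vanishes linearly there. For every $\mu$, Appendix 3 gives

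$$f(x)\sim D\,\frac{e^{-x}}{x^2},\qquad D=\frac{e^{-2\rho y}}{4\rho^2(2\rho y)^{2b}}\,\Big|T'\Big(\frac1{2\rho y}\Big)\Big|>0 . \tag{12}$$

In this range $e^{-r\tau}S$ is a strict local martingale [9]. The constant measures the rate at which its expectation decreases:

$$D=-\frac1{2\rho^2}\,\frac{\partial\langle e^X\rangle}{\partial t}.$$

**The right tail for $\rho<0$.** Define

$$c=\frac{|\rho|}{1-\rho^2},\qquad \beta=bc .$$

As $p\uparrow p_*$ we have $\lambda\to0$ and $k\lambda\to\beta$. The exponent $k$ in (9) therefore tends to $-\infty$, vanishes identically, or tends to $+\infty$, according to the sign of $b$.

For $\mu<\xi^2/4$ the discontinuity is exponentially small near $p_*$. Appendix 4 gives

$$f(x)\sim\sqrt{\frac{4\pi}3}\,K_-\,(\pi|\beta|)^{1/3}\,x^{-5/6}\exp\Big[-p_*x-3(\pi|\beta|)^{2/3}x^{1/3}\Big], \tag{13a}$$

with the finite positive constant

$$K_-=\frac{e^{cy-m^2t/2}}2\int_0^\infty\frac{dz}z\Big(\frac zy\Big)^me^{-cz}\int_0^{t/4}\theta\big(\sqrt{8|\beta|y},\,a\big)\,\theta\big(\sqrt{8|\beta|z},\,\tfrac t4-a\big)\,da . \tag{13b}$$

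For $\mu=\xi^2/4$, put $L=\log(4cx/y)$. Appendix 5 gives

$$f(x)\sim e^{cy-t/8}\sqrt{\frac{cy}{2\pi L}}\;\frac1x\exp\Big[-p_*x-\frac{L^2}{2t}\Big]. \tag{14}$$

For $\mu>\xi^2/4$ the function $M$ is unbounded at $p_*$, and (10) is dominated by a saddle point. Put

$$n=\Big(\frac{2\beta^2x}t\Big)^{1/4},\qquad \Lambda=\log\frac{n^3}{b^2cy}+\frac t2+2 . \tag{15a}$$

Appendix 6 gives

$$f(x)\sim K_+\,n^{b-2}\exp\Big[-p_*x+tn^2-(\Lambda-3)n-\frac{\Lambda^2}{8t}\Big], \tag{15b}$$

$$K_+=\frac{bc^2}{\sqrt{\pi t}\,(cy)^b}\exp\Big[cy-b+\frac t2\,b(1-bp_*)\Big]. \tag{15c}$$

The leading correction to $-p_*x$ in (15b) is $tn^2=\beta\sqrt{2tx}$.

Eqns. (13)–(15) show that $\langle e^{p_*X}\rangle$ is finite exactly when $\mu\le\xi^2/4$, in agreement with [9, 10]. The exponent in (13a) depends neither on the maturity nor on the initial volatility.

The following picture is heuristic and is not used in the proofs. A large return requires $A\approx2x$, and at $p=p_*$ the paths in (4) carry the weight $e^{\beta U}$. For $\beta>0$ the volatility stays high for the whole period, so that $U\approx\sqrt{2tx}$. For $\beta<0$ it makes one brief spike.

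## V Option Prices and Implied Volatility

In units of $S(0)$, the discounted expected payoff of a call with strike $Fe^x$ is $\mathrm{Call}(x)=\langle(e^X-e^x)^+\rangle$. That of a put with strike $Fe^{-x}$ is $\mathrm{Put}(-x)=\langle(e^{-x}-e^X)^+\rangle$.

The right sides of (13a), (14) and (15b) have the form $e^{-p_*x}g(x)$ with $g'/g\to0$. Dominated convergence therefore gives

$$\mathrm{Call}(x)\sim\frac{e^xf(x)}{p_*(p_*-1)}\qquad(\rho<0). \tag{16a}$$

Next, let $\varphi(x)$ be the right side of (11). Then $\varphi'/\varphi\to0$, and the derivative of $2x\varphi/s_x$ is $-\varphi\,(1+o(1))$. Integrating (12) and (11) gives

$$\mathrm{Call}(x)\sim\frac Dx\quad(\rho>0),\qquad \mathrm{Put}(-x)\sim\frac{2xe^{-x}f(-x)}{s_x}\quad(\text{all }\rho). \tag{16b}$$

For $\rho<0$ we convert (16a) to implied volatility in the standard way [12]. Let $\Sigma^2=\sigma_{\rm imp}^2\tau$ and $d=x/\Sigma-\Sigma/2$, and let $\Phi$ be the normal distribution function. The Black–Scholes formula reads $\mathrm{Call}=\Phi(-d)-e^x\Phi(-d-\Sigma)$, where $(d+\Sigma)^2=d^2+2x$.

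Since $\mathrm{Call}\to0$, we have $d\to+\infty$. With $G=d^2/2$, the expansion of the Gaussian tail gives

$$\mathrm{Call}\sim\frac{e^{-G}}{\sqrt{4\pi G}}\Big(1-\sqrt{\frac G{G+x}}\Big).$$

By (16a) this forces $G\sim(p_*-1)x$, so that $G/(G+x)\to\rho^2$. Hence

$$\Sigma^2=2\big(\sqrt{G+x}-\sqrt G\big)^2,\qquad G=-\log\frac{e^xf(x)\sqrt{4\pi(p_*-1)x}}{p_*(p_*-1)(1-|\rho|)}+o(1). \tag{17}$$

The derivative $\partial\Sigma^2/\partial G$ tends to $-2(1-|\rho|)^2/|\rho|$. Eqns. (13)–(15) and (17) thus determine $\Sigma^2$ with an error that tends to zero. In particular,

$$\Sigma^2-2\,\frac{1-|\rho|}{1+|\rho|}\,x\;\sim\;\frac{2(1-|\rho|)^2}{|\rho|}\times\begin{cases}\beta\sqrt{2tx},&\mu>\xi^2/4,\\[2pt]-(\log x)^2/2t,&\mu=\xi^2/4,\\[2pt]-3(\pi|\beta|)^{2/3}x^{1/3},&\mu<\xi^2/4.\end{cases} \tag{18}$$

The linear term on the left has the slope given by Lee's moment formula [13], which does not involve $\mu$. The right side shows that the wing lies above this line for $\mu>\xi^2/4$ and below it otherwise.

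## VI Conclusion

The generating function of the correlated Hull–White model is the single integral (9). Its singularities give both tails of the density for all $\mu$, all $|\rho|<1$ and all maturities. The results of [6] are thereby extended to non-zero correlation, where the right tail takes four distinct forms.

The formulas are limits at fixed parameters. They are not uniform as $\rho\to0$ or $\mu\to\xi^2/4$, and we have not studied these crossovers or the cases $\rho=\pm1$. We have made no numerical study of how large the strike must be for them to be accurate. At moderate strikes the exact representation (9)–(10) should be used.

## Appendix 1 The Functions $\Theta$ and $T$

Throughout the appendices $C$ denotes a constant that may depend on the model parameters.

We use the following results of Yor [3]. For $R,a>0$ the function

$$\theta(R,a)=\frac{R\,e^{\pi^2/2a}}{\sqrt{2\pi^3a}}\int_0^\infty e^{-q^2/2a-R\cosh q}\sinh q\,\sin\frac{\pi q}a\,dq \tag{A1}$$

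is non-negative, and $\int_0^\infty e^{-\nu^2a/2}\theta(R,a)\,da=I_\nu(R)$ for $\nu>0$. The pair $\big(\int_0^ae^{2(B_{a'}+\kappa a')}da',\,B_a+\kappa a\big)$ has density

$$u^{-1}\exp\Big[\kappa h-\frac{\kappa^2a}2-\frac{1+e^{2h}}{2u}\Big]\,\theta(e^h/u,a)$$

at $(u,h)$. Brownian scaling with $a=t/4$, $\kappa=2m$, $U=4yu$ and $Y_t=ye^{2h}$ gives (7).

We also use $|\Gamma(a+i\eta)|\le\Gamma(a)$ for $a>0$, and $|\Gamma(a+i\eta)|\ge e^{-\pi|\eta|/2}\Gamma(a)$ for $a\ge\frac12$ [14]. For $s=s_0+i\eta$ with $s_0>0$ and $\operatorname{Re}R\ge0$, the power series of the Bessel function then gives

$$|I_{2s}(R)|\le\frac{(|R|/2)^{2s_0}\,e^{|R|+2\pi|\eta|}}{\Gamma(2s_0+1)} . \tag{A2}$$

Define

$$\mathcal L[H]=\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}s\,e^{(s^2-m^2)t/2}H(s)\,ds .$$

Invert the Laplace transform of $\theta$ in the variable $s^2/2$. The Bromwich line is a hyperbola in $s$, and it may be straightened to $\operatorname{Re}s=s_0$. Indeed, in the region between them (A2) gives decay from the Gaussian factor when $\operatorname{Re}s\le|\eta|/2$, and from the Gamma function otherwise. The same argument applies to a product of two Bessel functions. Hence

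$$\Theta(R)=\mathcal L[2I_{2s}(R)],\qquad \mathcal L[I_{2s}(R)I_{2s}(R')]=\frac{e^{-m^2t/2}}4\int_0^{t/4}\theta(R,a)\,\theta(R',\tfrac t4-a)\,da . \tag{A3}$$

The last integral is strictly positive, since $\theta(R,\cdot)$ is non-negative, analytic and not identically zero.

**Bounds in sectors.** The function $\Theta$ is analytic for $\operatorname{Re}R>0$. Use (A2) and (A3) for $|R|\le1$, and (A1) for $|R|\ge1$. This gives $|\Theta(R)|\le C_N|R|^Ne^{-\operatorname{Re}R}$ for every $N\ge1$.

Rotating the ray in (8) by any angle less than $\pi$ therefore continues $T$ to the sector $|\arg\omega|<3\pi/2$. On every closed subsector, and for every $N$,

$$|T(\omega)|\le C_N(1+|\omega|)^{-N}. \tag{A4}$$

In the variables $v$ and $\zeta=Y_t/U$, the law (7) is

$$\Big(\frac{2\zeta}{yv}\Big)^me^{-yv-2\zeta}\,\Theta\big(2\sqrt{2yv\zeta}\big)\frac{dv\,d\zeta}{v\zeta}. \tag{A5}$$

The bound on $\Theta$ thus also gives $\langle e^{Y_t/U}\rangle<\infty$.

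**Large argument.** Let $s_0\ge|m|+1$ and $\operatorname{Re}\omega>0$. Inserting (A3) in (8) gives

$$T(\omega)=\mathcal L\Big[2\sum_{j\ge0}\frac{\Gamma(m+s+j)}{j!\,\Gamma(2s+1+j)}\,\omega^{-m-s-j}\Big].$$

Since $|m+s+j|\le|2s+1+j|$, the modulus of the ratio of Gamma functions does not increase with $j$. Define

$$T_0(\omega_0)=\mathcal L\Big[\frac{2\Gamma(m+s)}{\Gamma(2s+1)}\omega_0^{-m-s}\Big],\qquad T_1(\omega_0)=s_0e^{s_0^2t/2}\frac{\Gamma(m+s_0)}{\Gamma(2s_0+1)}\omega_0^{-m-s_0}.$$

Let $\omega_0\ge1$, and let $\vartheta$ be complex with $|\vartheta|\le1/s_0$. Then $|e^{-(m+s)\vartheta}-1|\le Cs_0|\vartheta|(1+|\eta|)e^{|\eta|}$, and the terms $j\ge1$ are of relative size $O(1/\omega_0)$. Integrating against $e^{-t\eta^2/2}$ gives

$$|T_0(\omega_0)|\le CT_1(\omega_0),\qquad |T(\omega_0e^\vartheta)-T_0(\omega_0)|\le C\Big(s_0|\vartheta|+\frac1{\omega_0}\Big)T_1(\omega_0), \tag{A6}$$

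with $C$ independent of $s_0$.

## Appendix 2 Analytic Continuation of $M$

Let $\Omega$ be the plane cut along $(-\infty,0]$ and $[p_c,\infty)$. In $\Omega$, neither $\lambda^2$ nor $(p/\lambda)^2=p/(1-p/p_*)$ lies in $(-\infty,0]$. Hence $\lambda$ is analytic there, with $\operatorname{Re}\lambda>0$ and $\operatorname{Re}(p/\lambda)>0$.

We next show that $\delta\notin(-\infty,0]$. For real $p\in\Omega$ we have $\delta>0$: this is clear for $\rho\le0$, and for $\rho>0$ it follows from $\gamma\delta=p(1-p)$.

Suppose that $p$ is not real and $\delta=-d\le0$. Squaring $\lambda=p\rho-d$ gives $p^2-(1+2\rho d)p+d^2=0$, so $\operatorname{Re}p=\frac12+\rho d$. Then $\operatorname{Re}\lambda=\rho/2-(1-\rho^2)d>0$ forces $\rho>0$ and $d<\rho/[2(1-\rho^2)]$. A negative discriminant requires $d>1/[2(1-\rho)]$, which is a contradiction.

Let $\omega$ be the argument of $T$ in (9), with $\arg\omega=\arg(v+\delta)-\arg(v+2\lambda)$. For $p$ in a compact subset of $\Omega$, $\omega$ stays in a closed subsector of $|\arg\omega|<3\pi/2$, and $|\omega|\ge1/(Cv)$. By (A4), the integral (9) is analytic in $\Omega$.

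As $|\operatorname{Im}p|\to\infty$ in a vertical strip, $\lambda=\sqrt{1-\rho^2}\,|\operatorname{Im}p|+O(1)$ and $k=O(1)$, while $\operatorname{Re}\delta$ is positive and comparable to $|p|$. Hence

$$|M(p)|\le C|p|^Ce^{-y\sqrt{1-\rho^2}\,|\operatorname{Im}p|},$$

which justifies (10).

**The branch points.** In each of the following three cases the integrand of (9) has an integrable majorant near the branch point, with $|\arg\omega|\le5\pi/4$.

- Near $p=0$ we have $k=O(|\lambda|)$ and $\delta=\lambda(1+O(|\lambda|))$. Hence $|\omega|\ge1/(4yv)$, and (A4) applies.
- Near $p=1$, for $\rho>0$, we have $\lambda\to\rho$ and $b+k\to0$, and $T$ is bounded.
- Near $p=p_*$, for $\rho<0$ and $b\le0$, we have $\delta\to c$, so $|\omega|\ge1/(Cv)$. Also $\operatorname{Re}[p/(v+2\lambda)]\ge0$, because $p$ and $p/\lambda$ have positive real parts. Hence

$$\Big|\Big(\frac{v+2\lambda}v\Big)^k\Big|=\exp\Big[2b|\rho|\int_v^\infty\operatorname{Re}\frac p{v'+2\lambda}\,\frac{dv'}{v'}\Big]\le1 .$$

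In these cases $M$ is bounded near the branch point and extends continuously to each side of the cut. Moving the line in (10) a small fixed distance $\epsilon_1$ past the branch point gives

$$f(-x)=\int_0^{\epsilon_1}e^{-\epsilon x}\Delta_-(\epsilon)\,d\epsilon+O(e^{-\epsilon_1x}),\qquad e^{p_cx}f(x)=\int_0^{\epsilon_1}e^{-\epsilon x}\Delta_+(\epsilon)\,d\epsilon+O(e^{-\epsilon_1x}), \tag{A7}$$

where

$$\Delta_-=\frac{M(-\epsilon-i0)-M(-\epsilon+i0)}{2\pi i},\qquad \Delta_+=\frac{M(p_c+\epsilon+i0)-M(p_c+\epsilon-i0)}{2\pi i}.$$

**The discontinuity where $\lambda$ is imaginary.** Let $p=-\epsilon$, or let $p=p_*+\epsilon$ with $\rho<0$. Put $\ell=\sqrt{\epsilon+\epsilon^2/p_*}$. The first boundary value in $\Delta_\pm$ has $\lambda=-i\ell$, and the second has $\lambda=i\ell$.

Substitute $w=v+\lambda$ in (9). The factor

$$E(w)=\Big(\frac{w+\lambda}{w-\lambda}\Big)^k=\exp\Big[-2b\rho p\int_w^\infty\frac{dw'}{w'^2+\ell^2}\Big]$$

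is the same for both signs of $\lambda$. The two boundary values are therefore integrals of one function along the horizontal rays starting at $\mp i\ell$. Cauchy's theorem gives

$$\Delta_\pm=\frac{y^{-2m}e^{-p\rho y}}{2\pi i}\int_{-i\ell}^{i\ell}E(w)\,(w^2+\ell^2)^{-b}e^{-yw}\,T\Big(\frac{w-p\rho}{y(w^2+\ell^2)}\Big)dw . \tag{A8}$$

The path is any arc in the half-strip $\operatorname{Re}w\ge0$, $|\operatorname{Im}w|\le\ell$ that passes to the right of $p\rho$. The endpoints cause no difficulty, by (A4).

## Appendix 3 Positive Correlation

For $p=1+\epsilon$ the number $\lambda$ is real, and $\delta=-d$ with $d\sim\epsilon/2\rho$. On the upper side of the cut, $\arg(v+\delta)=-\pi$ for $v<d$. Put

$$T_\Delta(\omega)=\frac{T(e^{-i\pi}\omega)-T(e^{i\pi}\omega)}{2\pi i}.$$

Only $v<d$ contributes to the discontinuity of (9), so

$$\Delta_+=y^{-2m}e^{-\gamma y}\int_0^dv^{-b-k}(v+2\lambda)^{k-b}e^{-yv}\,T_\Delta\Big(\frac{d-v}{yv(v+2\lambda)}\Big)dv .$$

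Set $v=qd$ and $\omega_0=1/(2\rho y)$. Since $b+k=O(\epsilon)$ and $T_\Delta$ is bounded, dominated convergence gives

$$\frac{\Delta_+}\epsilon\to\frac{y^{-2m}e^{-2\rho y}}{(2\rho)^{2b+1}}\int_0^1T_\Delta\Big(\omega_0\frac{1-q}q\Big)dq=\frac{y^{-2m}e^{-2\rho y}}{(2\rho)^{2b+1}}\,\omega_0\int_0^\infty\frac{T_\Delta(\omega)\,d\omega}{(\omega+\omega_0)^2}.$$

By (A4) and Cauchy's formula in the slit plane, the last integral equals $-T'(\omega_0)$. This is positive by (8). Hence $\Delta_+\sim D\epsilon$, and (A7) gives (12).

To interpret $D$, let $p\uparrow1$ in (9) and compare with (7). This gives $\langle e^X\rangle=\operatorname{Prob}(U<1/\rho)$. Let $g(u,z)$ be the density of $(U,Y_t)$. Since $dU/dt=Y_t$, we have $\partial_t\operatorname{Prob}(U<u)=-\int zg(u,z)\,dz$. By (7) and (8), this integral equals $2\rho^2D$ at $u=1/\rho$.

## Appendix 4 Negative Correlation with $b<0$

Here $p=p_*+\epsilon$ and $-p\rho\ge c$. Put $\kappa=b|\rho|p$, which is negative and tends to $\beta$ as $\epsilon\to0$.

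Continue the integrand of (A8) through the segment $(-i\ell,i\ell)$ into the half-disc $\operatorname{Re}w<0$, $|w|<c/2$. There $|\arg(w^2+\ell^2)|\le\pi$ and $|\arg(w-p\rho)|\le\pi/6$, so (A4) applies.

Deform the path to the following one. It runs from $-i\ell$ to $-ic/2$ along the left edge of the imaginary axis, then along the semicircle through $-c/2$, and finally from $ic/2$ to $i\ell$. On this path

$$E(w)=e^{2\pi\kappa/\ell}\exp\Big[\frac{2\kappa}\ell\arctan\frac\ell w\Big].$$

The second factor has modulus one on the straight parts. It is bounded on the semicircle, and it tends to $e^{2\beta/w}$ as $\epsilon\to0$. The remaining factors in (A8) are bounded, because $b<0$.

Also $\kappa/\ell=\beta\epsilon^{-1/2}+O(\epsilon^{1/2})$. Dominated convergence gives $e^{2\pi|\beta|/\sqrt\epsilon}\Delta_+\to K$, where

$$K=\frac{y^{-2m}e^{cy}}{2\pi i}\int_{\mathcal C}e^{2\beta/w-yw}(-w)^{-2b}\,T\Big(\frac{w+c}{yw^2}\Big)dw . \tag{A9}$$

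Here $\mathcal C$ is the same path with $\ell=0$, and $\arg w^2=2\arg(-w)$.

To evaluate $K$, take $s_0\ge|m|+1$ and use

$$T\Big(\frac{w+c}{yw^2}\Big)=y^m(-w)^{2m}\,\mathcal L\Big[2\int_0^\infty z^{m-1}e^{-(w+c)z}I_{2s}(-2w\sqrt{yz})\,dz\Big].$$

For negative real $w$ this follows from (8) and (A3). It extends to $\mathcal C$ by analyticity and continuity. After inserting it in (A9), the triple integral converges absolutely by (A2), since $\operatorname{Re}(w+c)\ge c/2$.

With $q=4\beta/w$, the integral over $w$ becomes

$$\frac1{2\pi i}\int_{q_0-i\infty}^{q_0+i\infty}\exp\Big[\frac q2+\frac{R^2+R'^2}{2q}\Big]I_{2s}\Big(\frac{RR'}q\Big)\frac{dq}q=I_{2s}(R)\,I_{2s}(R'),$$

where $q_0>0$, $R=\sqrt{8|\beta|y}$ and $R'=\sqrt{8|\beta|z}$. The path has been moved to a vertical line, which is allowed because the integrand is $O(|q|^{-1-2s_0})$. The equality is Macdonald's product formula [14, eqn. 10.9.28], taken at imaginary arguments. By (A3), $K$ equals the constant $K_-$ of (13b), which is therefore finite and positive.

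Finally, put $a=\pi|\beta|$. Laplace's method at $\epsilon=(a/x)^{2/3}$ gives

$$\int_0^{\epsilon_1}e^{-\epsilon x-2a/\sqrt\epsilon}\,d\epsilon\sim\sqrt{4\pi/3}\;a^{1/3}x^{-5/6}e^{-3a^{2/3}x^{1/3}}.$$

The integral concentrates at $\epsilon\to0$, so (A7) yields (13a).

## Appendix 5 The Left Tail, and the Case $b=0$

In both cases we choose $s_0$ of order $\log x$, and use a saddle point in the Bessel index, as Gerhold [15] did for $\theta$.

The range $\epsilon>x^{-1/2}$ contributes $O(e^{-\sqrt x})$ to (A7). It contributes at most $\exp[-\sqrt x/2+O(\log^2x)]$ to the approximations below. Both are negligible, since the final answers are at least $\exp[-O(\log^2x)]$. We may therefore make our estimates for $\epsilon\le x^{-1/2}$, and then integrate the main terms over all $\epsilon>0$.

**The left tail.** Take $s_0=s_x$. In (A8) use the semicircle $w=\ell e^{i\phi}$, $|\phi|<\pi/2$, on which $w^2+\ell^2=2\ell w\cos\phi$.

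Since $p\rho=O(\epsilon)$, the argument of $T$ is $\omega_0e^\vartheta$ with $\omega_0=1/(2y\sqrt\epsilon\cos\phi)$ and $\vartheta=O(\sqrt\epsilon)$. Since $k$ is imaginary and $O(\sqrt\epsilon)$, we have $E=1+O(\sqrt\epsilon/\cos\phi)$.

Replacing $T$ by $T_0$ as in (A6), the main term of $\Delta_-$ is

$$\frac1\pi\,\mathcal L\Big[\frac{\Gamma(m+s)}{\Gamma(2s+1)}(y\sqrt\epsilon)^{s-m}\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{s-1/2}e^{i(1-b)\phi}\,d\phi\Big].$$

By [14, eqn. 5.12.5], the inner integral equals

$$\frac{\pi\,\Gamma(s+\frac12)}{\Gamma\big(1+\frac{s-m}2\big)\,\Gamma\big(\frac{s+m+1}2\big)}.$$

Integrate against $e^{-\epsilon x}$ and use the duplication formula. The main term of $f(-x)$ is

$$\frac1{2x}\,\mathcal L\Big[\Big(\frac y{2\sqrt x}\Big)^{s-m}\frac{\Gamma(\frac{s+m}2)}{\Gamma(s+1)}\Big]. \tag{A10}$$

Let $J(s)$ be the full integrand of $\mathcal L$ in (A10). Stirling's formula gives

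$$\frac{J'(s)}{J(s)}=ts-\frac12\log\frac{8xs}{y^2}+O(1/s).$$

Hence $J(s_x+i\eta)/J(s_x)\to e^{-t\eta^2/2}$. This ratio is bounded by $(1+|\eta|)e^{\pi|\eta|-t\eta^2/2}$. So (A10) is asymptotic to $J(s_x)/(2x\sqrt{2\pi t})$. Stirling's formula and the equation for $s_x$ reduce this to (11).

It remains to bound the error. By (A6), it is $O(x^{-1/4}\log x)$ times the same integrals over $\phi$ and $\epsilon$, with $T_1$ in place of $T_0$ and $1/\cos\phi$ in place of $e^{i(1-b)\phi}$. For large real $s_0$ the integral over $\phi$ concentrates at $\phi=0$, so this last replacement costs only a bounded factor. The error is thus $O(x^{-1/4}\log x)\,J(s_x)/x$, which proves (11).

**The case $\rho<0$, $b=0$.** Now $m=-\frac12$ and $E=1$. Take $s_0=L/t$, and in (A8) use the segment $w=i\ell q$, $|q|<1$.

The argument of $T$ is $\omega_0e^\vartheta$ with $\omega_0=c/[y\epsilon(1-q^2)]$ and $\vartheta=O(\sqrt\epsilon)$. The main term of $\Delta_+$ is

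$$\frac{ye^{cy}\sqrt\epsilon}\pi\,\mathcal L\Big[\frac{\Gamma(s-\frac12)}{\Gamma(2s+1)}\Big(\frac{y\epsilon}c\Big)^{s-1/2}\int_{-1}^1(1-q^2)^{s-1/2}dq\Big].$$

The inner integral is $\sqrt\pi\,\Gamma(s+\frac12)/\Gamma(s+1)$. Integrating against $e^{-\epsilon x}$, the main term of $e^{p_*x}f(x)$ is

$$\frac{e^{cy}\sqrt{cy}}x\,\mathcal L\Big[e^{-sL}\frac{\Gamma(s-\frac12)}{\Gamma(s+1)}\Big]\sim\frac{e^{cy}\sqrt{cy}}x\;\frac{e^{-t/8-L^2/2t}}{\sqrt{2\pi L}} .$$

The last step is the same Gaussian integration as before. By (A6) the error is again of relative size $O(x^{-1/4}\log x)$. This proves (14).

## Appendix 6 Negative Correlation with $b>0$

We use $k$ as the variable of integration. From (5),

$$p_*-p=\frac{\beta^2}{k^2+\beta^2/p_*},\qquad \lambda=\frac{\beta k}{k^2+\beta^2/p_*},\qquad \gamma=\lambda\Big(1-\frac kb\Big). \tag{A11}$$

The half-plane $\operatorname{Re}k>0$ corresponds to $\Omega$.

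**The contour.** Put $k_0=n+\Lambda/4t$. Deform the line in (10) to the image of the segment

$$k=k_0+i\eta,\qquad \eta^2\le k_0^2+\beta^2/p_* .$$

Its ends lie on the line $\operatorname{Re}p=p_*$, and from them we continue along two vertical rays. On the rays $\operatorname{Re}k^2=-\beta^2/p_*$, and $|\operatorname{Im}k^2|$ decreases outwards. Hence $\operatorname{Re}k\le k_0$ and $|k|\le2k_0$ on the whole contour, for large $x$.

Fix a small $\epsilon_2>0$. On the part of the contour with $|p-p_*|\le\epsilon_2$ we have $|\lambda|\le1$, $\operatorname{Re}\gamma\le0$ and $\operatorname{Re}k\ge b$. By (A11),

$$\operatorname{Re}\big[\gamma(1+\bar\lambda U)\big]=\operatorname{Re}\gamma+U|\lambda|^2\Big(1-\frac{\operatorname{Re}k}b\Big)\le0 . \tag{A12}$$

The exponential in (6) therefore has modulus at most one. Also $\operatorname{Re}\omega>0$ in (9). The passage from (6) to (9) can then be reversed by Fubini's theorem, so (6) holds at these complex $p$.

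**The rays.** Jensen's inequality gives $\langle(1+U)^q\rangle\le e^{tq^2/2+Cq}$ for $q\ge1$. So (6) and (A12) give $|M|\le e^{tk_0^2/2+Ck_0}$ on the part of the rays within $\epsilon_2$ of $p_*$. On the rest of the rays $M$ is a fixed integrable function.

The rays thus contribute at most $e^{-p_*x+tk_0^2/2+Ck_0}$. This is negligible, since (15b) has size $e^{-p_*x+tk_0^2(1+o(1))}$.

**The segment.** Write (6) as

$$M=e^{-\gamma y}\lambda^{k-b}\Big\langle\Big(U+\frac1\lambda\Big)^{k-b}\exp\Big[-\Big(\frac kb-1\Big)\frac{Y_t}{U+1/\lambda}\Big]\Big\rangle .$$

We compare the expectation with

$$Z(k)=\big\langle U^{k-b}e^{-(k/b-1)Y_t/U}\big\rangle,\qquad |Z(k)|\le Z(k_0).$$

On the event $\{U\ge e^{k_0t/4},\ Y_t/U\le k_0^3\}$, the ratio of the two integrands is $1+O(k_0^5e^{-k_0t/4})$, since $1/\lambda=O(k_0)$.

Everywhere, both integrands are bounded by $e^{\pi k_0}(U+Ck_0)^{k_0}$. The event $U<e^{k_0t/4}$ therefore contributes at most $e^{tk_0^2/4+Ck_0}$. The event $Y_t/U>k_0^3$ contributes at most $e^{Ck_0^2-k_0^3/2}$, by the Cauchy–Schwarz inequality and $\langle e^{Y_t/U}\rangle<\infty$.

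We show in (A14) that $\log Z(k_0)\sim tk_0^2/2$. Hence, uniformly on the segment,

$$M=e^{-\gamma y}\lambda^{k-b}\big[Z(k)+o(Z(k_0))\big]. \tag{A13}$$

**Evaluation of $Z$.** Insert (A3) in (A5), expand the Bessel function, and integrate term by term. This is absolutely convergent for $s_0>k_0-\frac12$ and large $k_0$, and gives

$$Z(k)=2^{k+1/2}y^{k-b}\,\mathcal L\Big[\sum_{j\ge0}\frac{2^{s+j}\,\Gamma(s+j-k+\frac12)\,\Gamma(m+s+j)}{j!\,(1+k/b)^{m+s+j}\,\Gamma(2s+1+j)}\Big].$$

Move the line to $\operatorname{Re}s=k_0-1$. The only pole crossed is $s=k-\frac12$, in the term $j=0$.

On the new line $|\Gamma(s+j-k+\frac12)|\le2\sqrt\pi\,j!$, and $|\Gamma(m+s+j)/\Gamma(2s+1+j)|$ does not increase with $j$. The sum is therefore dominated by a geometric series of ratio $2/(1+k_0/b)$.

Since $(k_0-1)^2-(k_0-\frac12)^2=\frac34-k_0$, the new integral is $O(k_0^Ce^{-k_0t/2})$ times the residue evaluated at $k=k_0$. For bounded $\eta$ this residue is comparable to the residue at $k$. Hence, for bounded $\eta$,

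$$Z(k)\sim2^{2k-1}y^{k-b}\Big(1+\frac kb\Big)^{1-b-k}\frac{\Gamma(k+b-1)}{\Gamma(2k-1)}\,e^{[(k-1/2)^2-m^2]t/2}. \tag{A14}$$

By (A11), $\gamma\to-c$ and $\lambda^{k-b}\sim(\beta/k)^{k-b}$. Eqns. (A13) and (A14) with Stirling's formula give, for bounded $\eta$,

$$M\sim\frac{\sqrt2}{b\,(cy)^b}\,e^{cy-b+b(1-b)t/2}\,k^{1+b}\exp\Big[\frac{tk^2}2-3k\log k+k\Big(1+\log(b^2cy)-\frac t2\Big)\Big]. \tag{A15}$$

**The saddle point.** For bounded $\eta$ we also have

$$\frac{dp}{dk}\sim\frac{2\beta^2}{n^3},\qquad (p_*-p)x=\frac{tn^4}{2k^2}-\frac{\beta^2t}{2p_*}+o(1).$$

Write $k=n+j$, where $j=\Lambda/4t+i\eta=O(\log n)$. The sum of $tn^4/2k^2$ and the last exponent in (A15) is

$$tn^2-(\Lambda-3)n+2tj^2-\Lambda j+o(1)=tn^2-(\Lambda-3)n-\frac{\Lambda^2}{8t}-2t\eta^2+o(1).$$

To integrate over $\eta$ we need a majorant on the whole segment, where $\eta^2\le2k_0^2$. There

$$k_0^{-2}-\operatorname{Re}k^{-2}\ge\frac{\eta^2}{3k_0^4},\qquad |\lambda^{k-b}|\le C\Big(\frac\beta{k_0}\Big)^{k_0-b}e^{\eta^2/k_0},\qquad \Big|\frac{dp}{dk}\Big|\le\frac C{k_0^3}.$$

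Together with (A13) and $|Z(k)|\le Z(k_0)$, these bound $|e^{-px}M\,dp/dk|$ by $Ce^{-t\eta^2/8}$ times its value at $\eta=0$.

Dominated convergence now gives the factor $\frac1{2\pi}\int e^{-2t\eta^2}d\eta=(8\pi t)^{-1/2}$. Collecting the constants, and using $b^2+\beta^2/p_*=b^2p_*$, we obtain (15b) and (15c).
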